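\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.5cm,bottom=3.5cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cca}{\mathcal{C}}
\newcommand{\Oca}{\mathcal{O}}
\newcommand{\Cfr}{\mathfrak{C}}
\newcommand{\Dfr}{\mathfrak{D}}
\newcommand{\Free}{\mathbf{Free}}
\newcommand{\Hull}{\mathbf{Hull}}
\newcommand{\BNC}{\mathsf{BNC}}
\newcommand{\Bubble}{\mathsf{Bubble}}
\newcommand{\Op}[1]{\langle #1 \rangle}
\newcommand{\OpC}[1]{\langle\langle #1 \rangle\rangle}

\title[Signed tilings]{Signed tilings and the operad of \\
bicoloured noncrossing configurations}
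\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chapoton and Giraudo proved that the operad of bicoloured noncrossing
configurations is the enveloping operad of a coloured operad of bubbles,
and gave a quadratic presentation of both. A short proof of these results
is presented. Composition is read as an addition of signs, which exhibits
all the syntax trees having a given value. Presentations and Hilbert series
are then derived for all the suboperads generated by two triangles,
including the one whose presentation had been left open.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This article deals with an operad whose elements are decorated polygons
and whose composition glues two polygons along a side. To find a
presentation of such an operad is to understand the different ways in which
one polygon can be assembled from small pieces. The usual method is to orient
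the relations, to prove termination, and to count the normal forms.
\smallskip

The operad $\BNC$ of bicoloured noncrossing configurations was introduced
by Chapoton and Giraudo \cite{CG14}. They proved that it is the enveloping
operad of a $2$-coloured operad $\Bubble$, and that both are presented by
eight binary generators and sixteen families of quadratic relations. For the
first result, they describe enveloping operads by anticoloured trees, using
a confluence argument, and then match these trees with the configurations.
For the second, they apply the method above to $\Bubble$ and transport the
answer by a general property of enveloping operads; see also \cite{Gir17}.
Giraudo later realised $\BNC$ inside an operad of polygons with arcs labelled
by a unitary magma, and found presentations of the noncrossing operads of this
kind, again by rewriting \cite{Gir20,Gir23}.
\smallskip

Our proof rests on one remark. Give the weight $+1$ to a blue side and $-1$
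to an uncoloured side. Composition then becomes addition, and a syntax tree
becomes a dissection of a polygon with signs on the sides of its faces.
Since $2$ and $-2$ are sums of two signs in only one way, all the trees
having a given value can be written down at sight (Lemma \ref{lem:fibres}).
The description of $\BNC$ as an enveloping operad (Theorem \ref{thm:hull})
follows by erasing diagonals, and the presentations
(Theorem \ref{thm:presentation}) follow by flipping them. No confluence
argument, no count of normal forms and no general property of enveloping
operads is needed. Only definitions are taken from \cite{CG14}, among them
that of the areas of a configuration. The weights are an instance of
Giraudo's labelling of arcs \cite{Gir20}, for the group $\mathbb{Z}$, and
flipping a triangulation into a fan is a classical device.
\smallskip

The suboperads generated by two triangles fall into eleven orbits. In
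\cite{CG14}, a presentation is stated for ten of them and suggested, after
a computer search, for the remaining one. We prove all eleven presentations
(Theorem \ref{thm:suboperads}). Seven are almost immediate, and three follow
from a single normal form argument, of the kind used in \cite{CG14}. The
remaining one comes down to the connectedness of certain triangulations under
moves in hexagons. In another language, this connectedness is a theorem of
P\'erez Melesio and Simental \cite[Theorem 3.6]{PS25}; cyclically coloured
polygons were treated earlier in \cite{AMV24}. We include a short proof.
\smallskip

The plan is the following. Section \ref{sec:definitions} collects the
definitions. Section \ref{sec:BNC} proves the main results. Section
\ref{sec:suboperads}, on which they do not depend, treats the suboperads.
\medskip

\section{Presentations and enveloping operads} \label{sec:definitions}
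This Section only fixes the vocabulary. Operads are nonsymmetric operads in
sets, with no element of arity $0$ and only units in arity $1$.

\subsection{Syntax trees}

\subsubsection{Free operads}
Let $G$ be a set of elements of arities at least $2$. The free operad
$\Free(G)$ consists of the planar rooted trees with internal nodes labelled
by $G$, composed by grafting. Suppose that the outputs and inputs of the
elements of $G$ have colours. Every edge between two internal nodes then
receives two colours. A tree is {\em coloured} if these agree on every such
edge, and {\em anticoloured} if they differ on every such edge. The coloured
trees, with one unit for each colour, form the free coloured operad on $G$.

\subsubsection{Presentations}
Let $R$ be a set of pairs of trees, called {\em relations}. A {\em move}
replaces, inside a tree, an occurrence of one member of a pair by the other
member. Two trees are {\em $R$-equivalent} if a sequence of moves joins them;
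this is the congruence generated by $R$. If $G$ generates an operad $\Oca$,
every tree of $\Free(G)$ has a {\em value} in $\Oca$, and $(G, R)$ is a
{\em presentation} of $\Oca$ when two trees have the same value if and only
if they are $R$-equivalent. For a coloured operad, one uses coloured trees only.

\subsection{Enveloping operads}
Let $\Cca$ be a coloured operad and $\Cca^+$ the set of its elements of arity
at least $2$. The {\em enveloping operad} $\Hull(\Cca)$ is the quotient of the
noncoloured operad $\Free(\Cca^+)$ by the following relations: whenever
$x \circ_i y$ is defined in $\Cca$, the tree with a root $x$ whose $i$th child
is $y$ is identified with the single node $x \circ_i y$. The move merging the
two nodes is a {\em reduction}. When $\Hull(\Cca)$ is isomorphic to $\Oca$,
one calls $\Cca$ a {\em bubble decomposition} of $\Oca$.
\medskip

\section{Bicoloured noncrossing configurations and their tilings} \label{sec:BNC}
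We first translate the composition of $\BNC$ into an addition. We then list
the syntax trees having a given value, and deduce the main results.

\subsection{Configurations and weights}

\subsubsection{Configurations}
For $n \geq 2$, let $P_n$ be a convex polygon with vertices $0, 1, \dots, n$.
Its {\em arcs} are the pairs $(i, j)$ with $i < j$. Its {\em sides} are the
{\em base} $(0, n)$ and the {\em edges} $(i - 1, i)$, numbered by $i$. The
other arcs are {\em diagonals}. A {\em bicoloured noncrossing configuration}
(BNC) of arity $n$ declares each side blue or uncoloured, and each diagonal
blue, red or uncoloured, in such a way that no two coloured diagonals cross.
In arity $1$ there is only the unit, drawn as a segment.

To form $\Cfr \circ_i \Dfr$, glue the base of $\Dfr$ to the $i$th edge of
$\Cfr$. The common arc becomes blue if the two glued sides are blue, red if
they are both uncoloured, and uncoloured otherwise. The other arcs of $\Cfr$
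and $\Dfr$ are unchanged, and the new diagonals are uncoloured.

\subsubsection{Weights}
Give the arcs the following {\em weights}.
\begin{center}
\begin{tabular}{c|ccc}
 & blue & uncoloured & red \\ \hline
side & $+1$ & $-1$ & \\
diagonal & $+2$ & $0$ & $-2$
\end{tabular}
\end{center}
The three cases of the gluing rule now read $1 + 1 = 2$, $-1 - 1 = -2$ and
$1 - 1 = 0$. So the weight function of $\Cfr \circ_i \Dfr$ is the sum of those
of $\Cfr$ and $\Dfr$, placed in the glued polygon and extended by zero; the
unit has weight $0$. An iterated composite is likewise the sum of its factors,
whatever the order of the gluings. Hence the BNCs form an operad, denoted by
$\BNC$.

\subsubsection{Bubbles}
A {\em bubble} is a BNC of arity at least $2$ without coloured diagonal, that
is, a polygon with a sign on each side. We write it $(c; a_1 \dots a_n)$. The
{\em output colour} $c$ is $1$ if the base has sign $+1$, and $2$ otherwise.
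The {\em input colour} $a_i$ is $1$ if the $i$th edge has sign $-1$, and $2$
otherwise. Thus an input and an output have the same colour exactly when their
signs cancel. In that case the composite is again a bubble:
\begin{equation}
(c; a_1 \dots a_n) \circ_i (a_i; w) = (c; a_1 \dots a_{i-1}\, w\, a_{i+1} \dots a_n).
\end{equation}
With two units added, the bubbles form the $2$-coloured operad $\Bubble$.
For a set $G$ of bubbles, $\Op{G}$ is the suboperad of $\BNC$ and $\OpC{G}$
the coloured suboperad of $\Bubble$ generated by $G$.

\subsection{Tilings}

\subsubsection{Trees as tilings}
A {\em tiling} is a dissection of $P_n$ by noncrossing diagonals in which each
face carries a sign on each of its sides. Each face is then a bubble, whose
base joins its smallest and largest vertices. We speak of a {\em $G$-tiling}
if all these bubbles are in $G$. By the usual duality between dissections and
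planar trees, the $G$-tilings are the trees of $\Free(G)$ other than the unit,
and a move retiles a subpolygon made of faces. Since composition is addition,
\begin{center}
{\em the value of a tiling is found by adding the signs lying on each arc.}
\end{center}

A diagonal of a tiling carries two signs. Call it {\em neutral} if they are
opposite, and call the tiling {\em neutral} if all its diagonals are, that is,
if its value is a bubble. The coloured trees are the neutral tilings, the
anticoloured trees are the tilings with no neutral diagonal, and a reduction
erases a neutral diagonal.

\subsubsection{Areas}
The coloured diagonals of a BNC $\Cfr$ cut its polygon into {\em areas}. Each
side of an area has a nonzero weight in $\Cfr$. Keeping the sign of this weight
makes the area a bubble.

\begin{Lemma} \label{lem:fibres}
The tilings of value $\Cfr$ are exactly those obtained by filling each area $A$
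of $\Cfr$ with a neutral tiling of value $A$.
\end{Lemma}
\begin{proof}
In a tiling $T$, a side of $P_n$ carries one sign, and a diagonal of $P_n$
carries two signs or none. These signs add up to the weights of $\Cfr$ if and
only if three conditions hold: each side of $P_n$ carries its weight; each
diagonal of weight $\pm 2$ belongs to $T$ and carries the sign of its weight
twice; and every other diagonal of $T$ is neutral. This is the statement.
\end{proof}

In particular, a BNC lies in $\Op{G}$ if and only if all its areas lie in
$\OpC{G}$.

\begin{Lemma} \label{lem:transfer}
Let $G$ be a set of bubbles, and $R$ a set of relations, each between two
neutral $G$-tilings of the same value. If any two neutral $G$-tilings of the
same value are $R$-equivalent, then $(G, R)$ is a presentation of both
$\OpC{G}$ and $\Op{G}$.
\end{Lemma}
\begin{proof}
Moves preserve values, so for $\OpC{G}$ this is the hypothesis. By Lemma
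\ref{lem:fibres}, two $G$-tilings of value $\Cfr$ consist of neutral
$G$-tilings of the same areas. Transform one into the other area by area.
\end{proof}

\subsection{The main results}

\subsubsection{Bubble decomposition}

\begin{Theorem} \label{thm:hull}
The operad $\BNC$ is isomorphic to $\Hull(\Bubble)$. More generally, for any
set $G$ of bubbles, taking values induces an isomorphism from
$\Hull(\OpC{G})$ to $\Op{G}$.
\end{Theorem}
\begin{proof}
We may replace $G$ by $\OpC{G}^+$, as this changes neither $\OpC{G}$ nor
$\Op{G}$. Let $R$ consist of the relations defining $\Hull(\OpC{G})$. Erasing
the diagonals of a neutral $G$-tiling one after the other leaves a single
face, which is its value. So two neutral $G$-tilings of the same value are
$R$-equivalent, and Lemma \ref{lem:transfer} applies. When $G$ is the set of
all bubbles, $\Op{G} = \BNC$, since every BNC is the value of its tiling by
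areas.
\end{proof}

This also gives the model by anticoloured trees used in \cite{CG14}. By Lemma
\ref{lem:fibres}, the tiling by areas is the only anticoloured tree of value
$\Cfr$. That of $\Cfr \circ_i \Dfr$ is therefore obtained by grafting those of
$\Cfr$ and $\Dfr$, and reducing the new diagonal if it is neutral.

\subsubsection{Generators and relations}
A {\em triangle} is one of the eight bubbles of arity $2$.

\begin{Theorem} \label{thm:presentation}
The coloured operad $\Bubble$ and the operad $\BNC$ are both presented by the
eight triangles and the following relations: for each of the sixteen bubbles
$(c; abd)$ of arity $3$, the four trees
\begin{equation} \label{eq:relations}
(c; ed) \circ_1 (e; ab), \qquad (c; ae) \circ_2 (e; bd), \qquad e \in \{1, 2\},
\end{equation}
are identified.
\end{Theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\foreach \s/\p/\q in {0/+/-, 2/-/+}{
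  \begin{scope}[xshift=\s cm]
    \draw (0,0) rectangle (1,1); \draw (0,0)--(1,1);
    \node at (.37,.63){\scriptsize $\p$}; \node at (.63,.37){\scriptsize $\q$};
  \end{scope}}
\foreach \s/\p/\q in {4/+/-, 6/-/+}{
  \begin{scope}[xshift=\s cm]
    \draw (0,0) rectangle (1,1); \draw (0,1)--(1,0);
    \node at (.63,.63){\scriptsize $\p$}; \node at (.37,.37){\scriptsize $\q$};
  \end{scope}}
\foreach \s in {1.5,3.5,5.5}{\node at (\s,.5){$\leftrightarrow$};}
\end{tikzpicture}
\caption{The four trees \eqref{eq:relations} as tilings. The signs on the
outer sides are the same in all four.}
\label{fig:relations}
\end{figure}

\begin{proof}
A neutral tiling of a given bubble by triangles is any triangulation, with
either of the two neutral signings on each diagonal. So the triangles generate
$\Bubble$, and hence $\BNC$. The moves flip a diagonal or exchange its two
signs (Figure \ref{fig:relations}).

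If a triangulation is not the fan at the vertex $0$, then in some triangle
containing $0$ the side opposite to $0$ is a diagonal. Flipping it adds a
diagonal at $0$. So we can reach the fan, and then sign its diagonals as we
please, one at a time. Thus any two neutral tilings of a bubble by triangles
are equivalent, and Lemma \ref{lem:transfer} applies.
\end{proof}

\subsubsection{Hilbert series}
Let $B_c(z_1, z_2)$ be the sum of the monomials $z_{a_1} \cdots z_{a_n}$ over
the bubbles $(c; a_1 \dots a_n)$ of $\OpC{G}$.

\begin{Proposition} \label{prop:series}
The Hilbert series of $\Op{G}$ is $F = t + F_1 + F_2$, where
\begin{equation} \label{eq:system}
F_c = B_c(t + F_2, \, t + F_1), \qquad c \in \{1, 2\}.
\end{equation}
In particular, that of $\BNC$ satisfies $-t - t^2 + (1 - 4t) F - 3 F^2 = 0$.
\end{Proposition}
\begin{proof}
Let $F_c$ count by arity the elements of $\Op{G}$ whose area along the base has
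output colour $c$. This area is any bubble of $\OpC{G}$ with that output colour.
Each of its edges is either an edge of the polygon, or a coloured diagonal.
Behind such a diagonal lies any nonunit element of $\Op{G}$ whose base has the
sign of that edge, and so has the other colour. This gives \eqref{eq:system}.
For $\BNC$, both $B_c$ equal $(z_1 + z_2)^2 / (1 - z_1 - z_2)$, so that
$F - t = 2 (F + t)^2 / (1 - F - t)$.
\end{proof}
\medskip

\section{Suboperads generated by two triangles} \label{sec:suboperads}
We now let $G$ be a pair of triangles. By Lemma \ref{lem:transfer}, only
neutral tilings have to be examined.

\subsection{The eleven orbits}

\subsubsection{Notation}
Negating all weights is an automorphism of $\BNC$ and of $\Bubble$, and
reflecting polygons is an antiautomorphism. On bubbles, the first exchanges the
colours, which we write $c \mapsto \bar c$, and the second reverses the word of
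inputs. They gather the $28$ pairs of triangles into the eleven orbits of Table
\ref{tab:orbits}. The numbering and the representatives are those of
\cite{CG14}, except that we reflect the representative of the third orbit.

In this Section, a {\em tree} is a neutral $G$-tiling. We view it as a binary
tree with coloured nodes and leaves, in which a node of colour $c$ may have
children of colours $a$ and $b$ only if $(c; ab) \in G$. Its value is $(c; w)$,
where $c$ is the colour of the root and $w$ is the {\em word} of the leaves.
In the first block of the table, all internal nodes have colour $1$, so a tree
is written as a bracketed word. In the second block, a tree is given by the
colour of its root and an arbitrary shape. An identity between shapes then
stands for two relations, one for each colour of the root.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c}
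Orbit & $G$ & Relations & Bubbles $(c; w)$, with $|w| \geq 2$ \\ \hline \hline
1 & $(1;22), (1;21)$ & none & $c = 1$, $w \in 2^* \{1, 2\}$ \\
6 & $(1;22), (1;11)$ & $(11)1 = 1(11)$ & $c = 1$, $w \in \{1, 22\}^*$ \\
7 & $(1;21), (1;12)$ & $(21)2 = 2(12)$ & $c = 1$, $w \in 2^* 1 2^*$ \\
8 & $(1;21), (1;11)$ & $(a1)1 = a(11)$, $a \in \{1, 2\}$
  & $c = 1$, $w \in \{1, 2\}^* 1$ \\ \hline \hline
9 & $(1;22), (2;22)$ & $(xy)z = x(yz)$ & $w \in 2^*$ \\
10 & $(1;12), (2;22)$ & $(xy)z = x(yz)$ & $w \in c\, 2^*$ \\
11 & $(1;11), (2;22)$ & $(xy)z = x(yz)$ & $w \in c^*$ \\ \hline
3 & $(1;22), (2;12)$ & $x((yz)u) = ((xy)z)u$
  & $w \in \{1, 2\}^* 2$, $|w|_2 \equiv \bar c \pmod 2$ \\
4 & $(1;21), (2;21)$ & $x((yz)u) = (x(yz))u$ & $w \in 2 \{1, 2\}^* 1$ \\
5 & $(1;21), (2;12)$ & $x((yz)u) = ((xy)z)u$ & $w \in \{1, 2\}^* \bar c\, c$ \\ \hline
2 & $(1;22), (2;11)$ & see \eqref{eq:hexagon}
  & $w$ not alternating, $\sum_i w_i \equiv c \pmod 3$
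\end{tabular}
\bigskip
\caption{The orbits of pairs of triangles. Here $|w|_2$ is the number of
letters $2$ in $w$.}
\label{tab:orbits}
\end{table}

The identities for the second orbit give the eight quartic relations found by
computer in \cite{CG14}. They are
\begin{equation} \label{eq:hexagon}
\begin{aligned}
((xy)(zu))v &= x((yz)(uv)), &\qquad ((x(yz))u)v &= x(y((zu)v)), \\
((xy)z)(uv) &= x((y(zu))v), &\qquad (x((yz)u))v &= (xy)(z(uv)).
\end{aligned}
\end{equation}

\subsubsection{Statement}

\begin{Theorem} \label{thm:suboperads}
For each line of Table \ref{tab:orbits}, both $\OpC{G}$ and $\Op{G}$ are
presented by $G$ and the relations shown, and the bubbles of $\OpC{G}$ are
those listed.
\end{Theorem}

\subsection{Proof of the presentations}
By Lemma \ref{lem:transfer}, we must check that the moves preserve values and
connect any two trees of the same value. We shall use that a sequence of
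rotations $(xy)z \to x(yz)$ is always finite, and likewise for the inverse
rotations. Indeed, a rotation increases the sum, over the internal nodes, of
the numbers of leaves of their right subtrees.

\subsubsection{The free and quadratic orbits}
Here the two members of each relation visibly have the same word, and the lists
of bubbles can be read from the following descriptions.

In orbit 1, left children have colour $2$ and so are leaves. Every tree is a
right comb, and is determined by its word. In orbit 8, right children have
colour $1$, so every rotation $(xy)z \to x(yz)$ is a move. Every tree is
therefore equivalent to the right comb with the same word.

In orbits 9, 10 and 11, rotations connect any two shapes with the same number
of leaves. In orbit 6, the letters $2$ come in pairs of siblings, which the
word determines. Regarding each pair as one leaf of colour $1$ leaves an
arbitrary bracketing of a word $1^k$, and rotations connect all of these.

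In orbit 7, a tree is built from the letter $1$ by attaching letters $2$, one
at a time, on the left or on the right. The word records the number of
attachments of each kind, and a move exchanges two consecutive attachments of
different kinds.

\subsubsection{The cubic orbits}
In orbits 3, 4 and 5, the two members of the relation with root $c$ have the
same word, namely $\bar c\, 222$, $2211$ and $\bar c\, c\, \bar c\, c$
respectively. (The identity of orbits 3 and 5 is the $2$-associativity of Hein
and Huang \cite{HH17}.) Read from left to right, each move consists of one or
two inverse rotations. So every tree is equivalent to a tree avoiding
$x((yz)u)$. In such a tree, no right child has an internal node as left child.
Its shape is therefore
\begin{equation} \label{eq:combs}
(\cdots ((x R_1) R_2) \cdots) R_k,
\end{equation}
where $x$ is a leaf and each $R_j$ is a right comb or a leaf.

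The word determines this shape. Indeed, let $d_j$ be the colour of the root of
$R_j$. It is always $2$ in orbit 3 and always $1$ in orbit 4, while in orbit 5
the $d_j$ alternate, starting with the colour opposite to the first letter. In
all cases $(d_j; \bar d_j d_j) \in G$, so the word of $R_j$ lies in
$\bar d_j^{\,*} d_j$. Hence, reading from the second letter on, each $R_j$ ends
at the next occurrence of $d_j$. This proves the three presentations.

The shapes \eqref{eq:combs} with $n$ leaves correspond to the $2^{n-2}$
compositions of $n - 1$. Their words satisfy the conditions of the table. This
is clear in orbit 4. In orbit 3, the first letter is $c$ or $\bar c$ according
as $k$ is even or odd, and it is followed by exactly $k$ letters $2$. In orbit
5, the last leaf of each subtree has the colour of its root, so the word ends
with $\bar c\, c$. As each condition is met by exactly $2^{n-2}$ words, the
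lists are correct.

\subsubsection{The quartic orbit}
In orbit 2, the triangle $(c; ab)$ is in $G$ if and only if $c \equiv a + b$
modulo $3$. Given a bubble $(c; w)$, give the vertex $i$ the {\em height}
$h(i) = w_1 + \dots + w_i \in \mathbb{Z}/3\mathbb{Z}$. In a tree of value
$(c; w)$, the node corresponding to the arc $(i, j)$ must have colour
$h(j) - h(i)$. So we need $h(n) = c$, and the trees of value $(c; w)$ are then
the {\em good} triangulations, those in which each triangle has three distinct
heights.

Written in terms of the diagonals of a hexagon with vertices $0, \dots, 5$,
the moves \eqref{eq:hexagon} are
\begin{equation} \label{eq:moves}
\begin{aligned}
\{02, 04, 24\} &\leftrightarrow \{13, 15, 35\}, &\qquad
\{03, 04, 13\} &\leftrightarrow \{15, 24, 25\}, \\
\{02, 03, 35\} &\leftrightarrow \{14, 15, 24\}, &\qquad
\{04, 13, 14\} &\leftrightarrow \{02, 25, 35\}.
\end{aligned}
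\end{equation}
Turning the hexagon by one step preserves the first move and permutes the other
three cyclically, so the position of the base is irrelevant. Each member of the
first move is good exactly for heights of the form
$\alpha\beta\gamma\alpha\beta\gamma$, and each member of the second exactly for
$\alpha\beta\alpha\gamma\beta\gamma$, with $\alpha$, $\beta$, $\gamma$ distinct.
Thus the moves preserve values. Since all three heights occur if and only if
$w$ is not alternating, the next Lemma ends the proof of Theorem
\ref{thm:suboperads}.

\begin{Lemma}
Suppose that adjacent vertices of a convex polygon have distinct heights and
that all three heights occur. Then there is a good triangulation, and any two
are connected by the moves \eqref{eq:moves}.
\end{Lemma}
\begin{proof}
We use induction on the number of vertices. If some height occurs at a single
vertex $p$, then every triangle must contain $p$, and the fan at $p$ is the
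unique good triangulation.

Suppose now that every height occurs at least twice. The heights do not
alternate between two values, so some vertex $p$ has neighbours of distinct
heights. The polygon obtained by deleting $p$ satisfies the hypotheses. By
induction, good triangulations with no diagonal at $p$ exist and are connected.
It remains to show that, if a good triangulation has a diagonal at $p$, some
move lowers the number of such diagonals.

The heights of the successive vertices joined to $p$ alternate, and the first
differs from the last. So the number of triangles at $p$ is odd, hence at least
$3$. These triangles do not cover the polygon, because another vertex has the
height of $p$. One of them is therefore adjacent to a triangle $\Delta$ not
containing $p$. Take three consecutive triangles at $p$ including this one.
With $\Delta$, they form a hexagon. Numbering its vertices from $p = 0$, its
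diagonals are $\{03, 04, 13\}$, $\{02, 04, 24\}$ or $\{02, 03, 35\}$. In each
case, a move \eqref{eq:moves} removes the two diagonals at $p$ and creates none.
\end{proof}

\subsection{Hilbert series}
The series $B_c$ can be read from the last column of Table \ref{tab:orbits},
and Proposition \ref{prop:series} then gives the Hilbert series $F$ of $\Op{G}$.

In the first block, $B_2 = 0$ and so $F = t + B_1(t, F)$. For orbits 1, 6, 7
and 8 respectively, this is
\begin{equation}
F = \frac{t + F^2}{1 - F}, \qquad
F = \frac{t + F^2}{1 - t - F^2}, \qquad
F = \frac{t}{(1 - F)^2}, \qquad
F = \frac{t}{1 - t - F}.
\end{equation}

In the second block, $B_1(z, z)$ and $B_2(z, z)$ are the same series $b(z)$.
It is $z^2 / (1 - z)$ for orbits 9, 10 and 11, and $z^2 / (1 - 2z)$ for orbits
3, 4 and 5. For orbit 2, there are $(2^n - (-1)^n)/3$ words of length $n$ with
sum $c$ modulo $3$, of which one is alternating if $n$ is odd and none if $n$
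is even. So $b(z) = z^2 / ((1 - 2z)(1 - z^2))$, a count which also appears in
\cite{HMX17}. The system \eqref{eq:system} determines $F_1$ and $F_2$
coefficient by coefficient. Hence $F_1 = F_2$, and $F - t = 2\, b((F + t)/2)$.
This gives
\begin{equation}
\begin{aligned}
t - (1 - t) F + F^2 &= 0 && \text{for orbits 9, 10, 11}, \\
2t - t^2 + (2t - 2) F + 3 F^2 &= 0 && \text{for orbits 3, 4, 5}, \\
(F - t)(1 - F - t)\bigl(4 - (F + t)^2\bigr) &= 2 (F + t)^2 && \text{for orbit 2}.
\end{aligned}
\end{equation}
After clearing denominators and expanding, all eleven equations are those
of \cite{CG14}.
\medskip

\end{document}
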